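# A five-parameter weighted Rogers–Ramanujan theorem and a five-colour Göllnitz identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alladi and Berkovich expanded $(-aq,-bq,-cq^2;q^2)_\infty$ as a weighted sum over Rogers–Ramanujan partitions. We extend their theorem to five free parameters, with explicit weights that have nonnegative coefficients. With four parameters the weights remain multiplicative over chains, and we show that four is optimal for weights of that form. The main step is a five-parameter extension of the four-parameter key identity of Alladi, Andrews and Berkovich. It also yields a Göllnitz-type theorem in five primary colours with only finitely many forbidden patterns.

## 1. Known results and what is new

Write $(z;q)_\infty=\prod_{j\ge0}(1-zq^j)$ and $(z_1,\dots,z_k;q)_\infty=\prod_i(z_i;q)_\infty$. Let $\mathcal R$ be the set of *Rogers–Ramanujan partitions*, whose parts differ by at least 2. A *chain* of $\pi\in\mathcal R$ is a maximal run of parts with successive differences 2. A *string* is a maximal run with successive differences at most 3. Thus a string is a sequence of chains of alternating parity.

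The main theorem of Alladi and Berkovich [3, Theorem 1] is
$$\sum_{\pi\in\mathcal R}q^{|\pi|}\prod_{\text{chains }\chi\text{ of }\pi}\omega(\chi)=(-aq,-bq,-cq^2;q^2)_\infty. \tag{1}$$
Here a chain with $\ell$ parts and least part $\lambda$ has weight
$$\omega(\chi)=\begin{cases}c^{\ell-1}(c+ab),&\lambda\text{ even},\\ w_\ell,&\lambda=1,\\ (1+c)w_\ell,&\lambda>1\text{ odd},\end{cases}
\qquad w_\ell=a^\ell+(1+c)\sum_{k=1}^{\ell-1}a^kb^{\ell-k}+b^\ell .$$
It is a dilation of the three-colour refinement, by Alladi, Andrews and Gordon [2], of Göllnitz's theorem [7]. For related finite versions see [4], and for other weights on $\mathcal R$ see [11].

To my knowledge, the strongest results beyond three colours are the following.

* Alladi, Andrews and Berkovich [1] proved a four-parameter key identity and a four-colour partition theorem. They left open how far this hierarchy extends.
* Konan [8, 9] proved bijectively a Göllnitz-type theorem for any number of primary colours. From five colours on, it has infinitely many forbidden patterns. Its partitions may have equal parts, so its quadratic dilation does not give weights on $\mathcal R$.
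* Corteel and Lovejoy [5] have an $n$-colour theorem in the different hierarchy that uses all $2^n-1$ colours. It generalizes Schur's theorem rather than Göllnitz's.

I know of no earlier key identity extending that of [1] to five parameters. This paper proves:

1. a five-parameter extension of (1) (Theorem 1);
2. a four-parameter extension with chain weights, together with its optimality (Theorem 2);
3. a five-parameter key identity containing that of [1] (Theorem 3);
4. a five-colour Göllnitz theorem with finitely many local conditions (Theorem 4).

The proofs are self-contained and use none of the results above. No claim is made for six or more parameters.

## 2. Statements

Throughout, $a,b,c,d,e$ are indeterminates, and
$$s=cde,\qquad A=abcde,\qquad Q_\xi=A/\xi\quad(\xi\in\{a,b,c,d,e\}).$$
We use three product conventions:

* $\prod_\xi$ runs over all five letters;
* $\prod_x$ runs over $x\in\{c,d,e\}$;
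* $\prod_{xy}$ runs over $xy\in\{cd,ce,de\}$.

### 2.1 Weighted Rogers–Ramanujan partitions

Put $\Delta(t)=\prod_{xy}(1-abxyt^2)$ and
$$O(t)=\frac{(1+At^2)\prod_x(1+axt)(1+bxt)}{(1-at)(1-bt)\Delta(t)},$$
$$E(t)=\frac{(1+abt)(1+At^2)(1-At^3)\prod_{xy}(1+xyt)}{\Delta(t)\prod_x(1-xt)},$$
$$J(u,v)=\frac{1-Au^2v}{(1-asuv)(1-bsuv)}.$$
For strings with least part 1 or 2 we also need
$$O_1(u,v)=\frac{bu}{(1-bu)(1-bsuv)}+\frac{au(1+aAu^3)\prod_x(1+bxu)}{(1-au)(1-bu)\Delta(u)}\,J(u,v),$$
$$E_2(t)=\frac{1+abt}{\Delta(t)}\left[\frac{(1+st^2)(1+At^2)(1-At^3)}{\prod_x(1-xt)}-At^2\right].$$

Let a string consist of chains $\chi_1,\dots,\chi_k$, in increasing order, with $\ell_1,\dots,\ell_k$ parts. Form the product of

* $O(t_i)$ for each chain $\chi_i$ of odd parts;
* $E(t_i)$ for each chain $\chi_i$ of even parts;
* $J(t_i,t_j)$ for each pair with $|i-j|=1$, $\chi_i$ odd and $\chi_j$ even.

If the least part of the string is 2, replace $E(t_1)$ by $E_2(t_1)$. If it is 1, replace $O(t_1)J(t_1,t_2)$ by $O_1(t_1,t_2)$, taking $t_2=0$ when $k=1$.

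The *weight of the string* is the coefficient of $t_1^{\ell_1}\cdots t_k^{\ell_k}$ in this product. Let $\Omega(\pi)$ be the product of the weights of the strings of $\pi$.

**Theorem 1.** *Each $\Omega(\pi)$ is a polynomial in $a,b,c,d,e$ with nonnegative integer coefficients, and*
$$\sum_{\pi\in\mathcal R}\Omega(\pi)q^{|\pi|}=(-aq,-bq,-cq^2,-dq^2,-eq^2;q^2)_\infty .$$

Call a function on $\mathcal R$ a *chain weight* if it is a product over chains, with each factor depending only on the length of the chain and on whether its least part is $1$, $2$, odd $\ge3$, or even $\ge4$. The weight in (1) is a chain weight.

**Theorem 2.** (i) *Give a chain with $\ell$ parts and least part $\lambda$ the coefficient of $t^\ell$ in*
$$\begin{cases}
\dfrac{bt}{1-bt}+\dfrac{at(1+bct)(1+bdt)}{(1-at)(1-bt)(1-abcdt^2)},&\lambda=1,\\[3mm]
\dfrac{1+abt}{(1-ct)(1-dt)(1-abcdt^2)},&\lambda=2,\\[3mm]
\dfrac{(1+act)(1+adt)(1+bct)(1+bdt)}{(1-at)(1-bt)(1-abcdt^2)},&\lambda\ge3\text{ odd},\\[3mm]
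\dfrac{(1+abt)(1+cdt)}{(1-ct)(1-dt)(1-abcdt^2)},&\lambda\ge4\text{ even}.
\end{cases}$$
*With this chain weight, the generating function of $\mathcal R$ is $(-aq,-bq,-cq^2,-dq^2;q^2)_\infty$.*

(ii) *Let $m\ge1$ and $n\ge0$, and let the $a_i,c_j$ be indeterminates. The product*
$$\prod_{i=1}^m(-a_iq;q^2)_\infty\prod_{j=1}^n(-c_jq^2;q^2)_\infty$$
*is the generating function of $\mathcal R$ for some chain weight if and only if $m\le2$ and $n\le2$.*

Setting $d=0$ in (i) gives exactly (1). The first series becomes $W=\sum_{\ell\ge1}w_\ell t^\ell$, the third becomes $1+(1+c)W$, and the other two become $(1+abt)/(1-ct)$.

**Examples.** For $a=b=c=d=1$, the four chain weights in (i) are
$$\ell^2+1,\qquad \binom{\ell+2}{2},\qquad 4\ell^2+2,\qquad(\ell+1)^2,$$
and the product is $(-q;q)_\infty^2$. The Rogers–Ramanujan partitions of 10 are
$$10,\quad 9+1,\quad 8+2,\quad 7+3,\quad 6+4,\quad 6+3+1.$$
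Their weights add to $4+12+12+36+9+20=93$, the coefficient of $q^{10}$ in that product.

With all five parameters equal to 1, Theorem 1 gives $7+16+28+64+28+45=188$. This is the coefficient of $q^{10}$ in $(-q;q)_\infty^2(-q^2;q^2)_\infty$.

### 2.2 The key identity

Abbreviate $(z)_\infty=(z;q)_\infty$. Define
$$K=\frac{(-Aq^2t^2)_\infty(Aq^2t^3)_\infty(-abqt)_\infty\prod_x(-axqt)_\infty(-bxqt)_\infty\prod_{xy}(-xyqt)_\infty}{\prod_\xi(\xi qt)_\infty(Q_\xi qt^2)_\infty}.$$
Let $Z=Z_1+Z_2+Z_3$, where
$$Z_1=\frac{at(1+aAt^3)(1-At^3)\prod_x(1+bxt)\prod_{xy}(1+xyt)}{\prod_\xi(1-\xi t)(1-Q_\xi t^2)},$$
$$Z_2=\frac{bt\prod_{xy}(1+xyt)}{(1-bt)(1-bst^2)\prod_x(1-xt)},\qquad Z_3=\frac{1+st^2}{\prod_x(1-xt)}.$$
Finally put
$$G=K\,\big[(1+Aqt^2)(1-Aqt^3)Z-Aqt^2\big]. \tag{2}$$

**Theorem 3.**
$$\sum_{N\ge0}q^{N(N+1)/2}\,[t^N]G=(-aq,-bq,-cq,-dq,-eq;q)_\infty .$$

At $e=0$ we have $G=KZ_1+KZ_2+KZ_3$. Expanding by Euler's two $q$-exponential formulas turns these into the three terms of the key identity [1, (1.2)]. So Section 3 also gives a short proof of that identity.

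### 2.3 Five primary colours

We use 21 colours: five *primary* colours (the letters), ten *secondary* colours (products of two distinct letters), five *quaternary* colours $Q_\xi$, and one *quinary* colour $A$. Order them by
$$ab<ac<ad<ae<a<A<bc<bd<be<Q_e<Q_d<Q_c<Q_b$$
$$<b<cd<ce<Q_a<c<de<d<e .$$
Primary and secondary colours have *width* 1, and the others have width 2.

Consider a finite sequence of positive integers $n_1,\dots,n_r$ with colours $\kappa_1,\dots,\kappa_r$ of widths $w_1,\dots,w_r$. Put
$$\delta_i=\frac{n_{i+1}}{w_{i+1}}-\frac{n_i}{w_i}-\frac{w_i+w_{i+1}}2 .$$
Call the sequence *admissible* if it satisfies three conditions.

* **(G1)** Every $\delta_i\ge0$. If $\delta_i=0$, then $\kappa_i\le\kappa_{i+1}$, with equality only for primary or quaternary colours.
* **(G2)** For no $i<j$ is $(\kappa_i,\kappa_j,\ \delta_i+\dots+\delta_{j-1})$ equal to $(Q_b,b,0)$, $(e,Q_e,\frac12)$ or $(Q_a,a,\frac12)$.
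* **(G3)** If $r\ge1$, then $n_1\ge\deg\kappa_1$. The sequence does not begin with $1_a,5_A$.

By (G1) the ratios $n_i/w_i$ increase strictly. An admissible sequence is therefore determined by its coloured parts, and we regard it as a coloured partition.

**Theorem 4.**
$$\sum_{\text{admissible}}\kappa_1\cdots\kappa_r\,q^{n_1+\dots+n_r}=(-aq,-bq,-cq,-dq,-eq;q)_\infty .$$
*Given (G1), condition (G2) amounts to forbidding 19 patterns of colours and values $\delta_i$, each on at most six consecutive parts.*

For $d=e=0$ all widths are 1 and (G2) is vacuous. Theorem 4 is then the refined Göllnitz theorem of [2].

## 3. Proof of Theorem 3

We work in $\mathbb Q((q))[t][[a,b,c,d,e]]$. All the infinite products below are units of this ring, and rescaling a letter or $t$ by a power of $q$ is well defined.

Let $\mathcal L$ be the linear map $t^N\mapsto q^{N(N+1)/2}$, applied coefficientwise. Checking on monomials shows that
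$$\mathcal L\big[t^{-1}f(qt)\big]=\mathcal L\big[f(t)\big]\qquad\text{whenever }t\mid f. \tag{3}$$

We need one polynomial identity. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $z_1,z_2,z_3$. Then
$$u(1+u^2v\sigma_3)\prod_{i}(1+vz_i)-v(1+uv^2\sigma_3)\prod_{i}(1+uz_i)=(u-v)\prod_{i<j}(1-uvz_iz_j), \tag{4}$$
since both sides expand to $(u-v)(1-uv\sigma_2+u^2v^2\sigma_1\sigma_3-u^3v^3\sigma_3^2)$.

Define
$$C(a,b;t)=at(1+aAt^3)\,\frac{(-Aqt^2)_\infty(At^3)_\infty(-abqt)_\infty\prod_x(-axqt)_\infty(-bxt)_\infty\prod_{xy}(-xyt)_\infty}{\prod_\xi(\xi t)_\infty(Q_\xi t^2)_\infty},$$
$$R(a,b;t)=(1+st^2)\,\frac{(-Aq^2t^2)_\infty(Aq^2t^3)_\infty(-abq^2t)_\infty\prod_x(-axqt)_\infty(-bxqt)_\infty\prod_{xy}(-xyqt)_\infty}{(aqt)_\infty(bqt)_\infty(Q_aqt^2)_\infty(Q_bqt^2)_\infty\prod_x(xt)_\infty(Q_xq^2t^2)_\infty}.$$
When $a$ or $b$ is replaced by another argument, $A$ and the $Q_\xi$ change accordingly. We also write
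$$p_1=\prod_{xy}(1+xyt),\qquad p_2=\prod_x(1-xt).$$

**Lemma 5.** $G=C(a,b;t)+(1+aq)\,C(b,aq;t)+R(a,b;t)$.

*Proof.* Put $\gamma=abq$ and $\rho=(1-bt)(1-bst^2)$. Cancelling infinite products gives
$$\frac{C(a,b;t)}K=(1+Aqt^2)(1-Aqt^3)Z_1,$$
$$\frac{(1+aq)C(b,aq;t)}K=\frac{(b+\gamma)t(1+b\gamma st^3)(1-\gamma st^3)p_1}{(1+\gamma t)\rho p_2},$$
$$\frac{R(a,b;t)}K=\frac{(1+st^2)\prod_{xy}(1-\gamma xyt^2)}{(1+\gamma t)p_2}.$$
Also $Z_2+Z_3=P/(\rho p_2)$, where $P=btp_1+(1+st^2)\rho$. So we must show that
$$\begin{aligned}&(b+\gamma)t(1+b\gamma st^3)(1-\gamma st^3)p_1+(1+st^2)\rho\prod_{xy}(1-\gamma xyt^2)\\&\qquad=(1+\gamma t)\big[(1+\gamma st^2)(1-\gamma st^3)P-\gamma st^2\rho p_2\big].\end{aligned}$$

Both sides are cubics in $\gamma$, with constant term $P$ and leading coefficient $-s^2t^6P$. Both vanish at $\gamma=-1/t$. Both equal $-(1+st^2)\rho p_2/(st^3)$ at $\gamma=1/(st^3)$. Their difference has degree at most 2 and three distinct zeros, so it is zero. ∎

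**Lemma 6.** $C(a,b;t)+(1+aq)\,C(b,aq;t)=C(b,a;t)+(1+bq)\,C(a,bq;t)$.

*Proof.* Put
$$M=\frac{(-Aq^2t^2)_\infty(Aqt^3)_\infty(-abq^2t)_\infty\prod_x(-axqt)_\infty(-bxqt)_\infty\prod_{xy}(-xyt)_\infty}{\prod_\xi(\xi t)_\infty(Q_\xi t^2)_\infty},$$
$$U=(1+abqt)(1+Aqt^2)(1-At^3),\qquad V=\prod_{xy}(1-abxyt^2).$$
All three are symmetric in $a,b$, and
$$C(a,b;t)=tMU\cdot a(1+a^2bst^3)\prod_x(1+bxt),$$
$$(1+bq)C(a,bq;t)=tMV\cdot a(1+a^2bqst^3)(1+bq)(1-bt)(1-bst^2).$$

Apply (4) with $(u,v)=(a,b)$. The choice $(z_1,z_2,z_3)=(ct,dt,et)$ gives
$$C(a,b;t)-C(b,a;t)=(a-b)tMUV.$$
The choice $(z_1,z_2,z_3)=(q,-t,-st^2)$ gives
$$(1+bq)C(a,bq;t)-(1+aq)C(b,aq;t)=(a-b)tMUV.$$
The right sides agree. ∎

**Lemma 7.**
$$(1+aq)(1+bq)\,C(aq,bq;t)+(1+aq)\,R(aq,b;t)=R(a,b;t)+t^{-1}C(a,b;qt).$$

*Proof.* Put $\alpha=aq$ and $\beta=bq$. Divide the four terms by
$$\frac{(-Aq^3t^2)_\infty(Aq^3t^3)_\infty(-abq^3t)_\infty\prod_x(-axq^2t)_\infty(-bxqt)_\infty\prod_{xy}(-xyqt)_\infty}{(aqt)_\infty(bqt)_\infty(Q_aqt^2)_\infty(Q_bqt^2)_\infty\prod_x(xt)_\infty(Q_xq^2t^2)_\infty}.$$
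With $p_3=\prod_x(1+\alpha xt)$, the claim becomes $P_1+P_2=P_3+P_4$, where
$$\begin{aligned}
P_1&=\alpha t(1+\alpha)(1+\beta)(1+\alpha^2\beta st^3)(1-\alpha\beta st^3)\,p_1,\\
P_2&=(1+\alpha)(1+st^2)(1-\alpha t)(1-\alpha st^2)\prod_{xy}(1-\alpha\beta xyt^2),\\
P_3&=(1+st^2)(1+\alpha\beta t)(1+\alpha\beta st^2)(1-\alpha\beta st^3)\,p_3,\\
P_4&=\alpha(1+\alpha^2\beta st^3)(1+\alpha\beta t)(1-\alpha st^2)(1-\beta st^2)\,p_2 .
\end{aligned}$$

These are cubics in $\beta$, so four values suffice. Write $\mu=(1+st^2)(1-\alpha t)(1-\alpha st^2)$.

* At $\beta=-1/(\alpha t)$, we have $P_3=P_4=0$ and $P_2=-P_1=(1+\alpha)\mu p_1$.
* At $\beta=1/(\alpha st^3)$, we have $P_1=P_3=0$ and $P_2=P_4=-(1+\alpha)\mu p_2/(st^3)$.
* At $\beta=-1/(\alpha^2st^3)$, we have $P_1=P_4=0$ and $P_2=P_3=(1+\alpha)\mu p_3/(\alpha^3st^3)$.
* At $\beta=-1$, we have $P_1=0$. After division by $\mu$, the claim reads
$$(1+\alpha)\prod_{xy}(1+\alpha xyt^2)=(1+\alpha st^3)p_3+\alpha(1-\alpha^2st^3)p_2 .$$
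This is (4) with $(u,v)=(\alpha,-1)$ and $(z_1,z_2,z_3)=(ct,dt,et)$. ∎

*Proof of Theorem 3.* Lemmas 5 and 6, with $a$ replaced by $aq$, give
$$G|_{a\to aq}=C(b,aq;t)+(1+bq)C(aq,bq;t)+R(aq,b;t).$$
Multiply by $1+aq$, and apply Lemma 7 and then Lemma 5. The result is
$$(1+aq)\,G|_{a\to aq}=G-C(a,b;t)+t^{-1}C(a,b;qt). \tag{5}$$

Let $F(a,b,c,d,e)=\mathcal L[G]$. By (3) and (5), $F=(1+aq)F|_{a\to aq}$. Hence $F/(-aq)_\infty$ is invariant under $a\to aq$, and so is independent of $a$. That is,
$$F(a,b,c,d,e)=(-aq)_\infty F(0,b,c,d,e).$$

Next we show that $F(0,b,c,d,e)=F(b,c,d,e,0)$. In both cases $A=0$, so $G=KZ$, and $K$ is symmetric in the five letters. We have $Z(0,b,c,d,e)=Z_2+Z_3$, while
$$Z(b,c,d,e,0)=Z_2+\frac{ct(1+det)}{(1-ct)(1-dt)(1-et)}+\frac1{(1-dt)(1-et)}=Z_2+Z_3 .$$

Therefore $F(a,b,c,d,e)=(-aq)_\infty F(b,c,d,e,0)$. Apply this five times and use $F(0,0,0,0,0)=1$. ∎

**Origin of the formula.** This remark is not used in any proof. Put $t=-z^2$ and $x_\xi=-\xi z$. Up to powers of $q$ in their arguments, the factors of $K/\prod_\xi(-\xi q)_\infty$ are the parameter-dependent factors of the normalized Nassrallah–Rahman integrand with parameters $x_\xi$ [6, §6.4]. For $e=0$ they are those of the Askey–Wilson integrand.

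Those integrals hold the $x_\xi$ fixed, whereas $\mathcal L$ holds the ratios $x_\xi/z$ fixed. Theorem 3 was found as a dual of the Nassrallah–Rahman integral, in the spirit of Wilf and Zeilberger [12], with (5) as its certificate. Askey–Wilson-type integrals were applied to other partition identities by Rosengren [10].

## 4. Proofs of Theorems 1 and 2

We remove a staircase from each partition, as in the "Euler subtraction" of [1, 2].

*Proof of Theorem 1.*

**Step 1: levels.** Let $\pi\in\mathcal R$ have parts $n_1<\dots<n_N$. Give $n_i$ the *level* $n_i-(2i-1)$, and let $m_j$ be the number of parts of level $j$. This is a bijection from $\mathcal R$ to the finitely supported sequences $(m_0,m_1,\dots)$ of nonnegative integers, and
$$|\pi|=N^2+\sum_j jm_j.$$

Chains correspond to occupied levels, and even levels carry odd parts. Strings correspond to maximal runs of consecutive occupied levels. The least part is 1 exactly when $m_0>0$, and it is 2 exactly when $m_0=0<m_1$.

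Introduce variables $z_0,z_1,\dots$ and put
$$\Pi=\prod_{j\ge1}O(z_{2j})\,E(z_{2j+1})\,J(z_{2j},z_{2j-1})\,J(z_{2j},z_{2j+1}),$$
$$H=\big[E_2(z_1)+O_1(z_0,z_1)E(z_1)\big]\,\Pi .$$
Note that
$$O(0)=E(0)=E_2(0)=J(u,0)=J(0,v)=1,\qquad O_1(0,v)=0.$$

To extract the coefficient of $\prod_jz_j^{m_j}$ from $H$, set $z_j=0$ at every unoccupied level. If $m_0=0$, only the first term in the bracket contributes. If $m_0>0$, only the second does. What remains factors over the strings into the products of §2.1, so the coefficient is $\Omega(\pi)$. Hence
$$\sum_{\pi\in\mathcal R}\Omega(\pi)q^{|\pi|}=\sum_{N\ge0}q^{N^2}[t^N]\,H\big|_{z_j=tq^j}. \tag{6}$$

**Step 2: comparison with Theorem 3.** From now on $z_j=tq^j$. Let a star denote the simultaneous substitution
$$(a,b,q,t)\mapsto(a/q,\ b/q,\ q^2,\ qt).$$
Theorem 3 becomes
$$\sum_{N\ge0}q^{N^2}[t^N]G^*=(-aq,-bq,-cq^2,-dq^2,-eq^2;q^2)_\infty . \tag{7}$$
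By (6) and (7), it suffices to show that $G^*=H$.

Direct substitution gives
$$K^*=\frac{(-Aq^4t^2,Aq^5t^3,-abqt;q^2)_\infty\prod_x(-axq^2t,-bxq^2t;q^2)_\infty\prod_{xy}(-xyq^3t;q^2)_\infty}{(aq^2t,bq^2t,asq^3t^2,bsq^3t^2;q^2)_\infty\prod_x(xq^3t;q^2)_\infty\prod_{xy}(abxyq^2t^2;q^2)_\infty}.$$
In $\Pi$, the series $J(z_{2j},z_{2j-1})$, $J(z_{2j},z_{2j+1})$ and $E(z_{2j+1})$ supply the factors $1-Aq^kt^3$ with $k=6j-1$, $6j+1$ and $6j+3$. Together these form $(Aq^5t^3;q^2)_\infty$. The denominators of the $J$'s form $(asq^3t^2,bsq^3t^2;q^2)_\infty$. The remaining factors match level by level, and we obtain
$$K^*=\frac{1+abz_1}{\Delta(z_1)}\,\Pi .$$

Furthermore $(Aqt^2)^*=Az_1^2$ and $(Aqt^3)^*=Az_1^3$, and
$$Z_1^*+Z_2^*=O_1(z_0,z_1)\,\frac{\prod_{xy}(1+xyz_1)}{\prod_x(1-xz_1)},\qquad Z_3^*=\frac{1+sz_1^2}{\prod_x(1-xz_1)} .$$
Substitute these into (2). The terms containing $Z_1^*+Z_2^*$ give $O_1(z_0,z_1)E(z_1)\Pi$. The other terms give $E_2(z_1)\Pi$. So $G^*=H$.

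**Step 3: nonnegativity.** The weights are clearly polynomials with integer coefficients. For monomials $f,g$, the series
$$\frac{1-fg}{(1-f)(1-g)}=\frac1{1-f}+\frac g{1-g} \tag{8}$$
has nonnegative coefficients. In the product attached to a string, absorb each numerator factor with a minus sign by (8), using the following pairs of denominator factors.

| Numerator factor | $f$ | $g$ |
|---|---|---|
| $1-At_i^3$, with $\chi_i$ even | $abcd\,t_i^2$ | $et_i$ |
| $1-At_i^2t_{i+1}$, with $\chi_i$ odd | $as\,t_it_{i+1}$ | $bt_i$ |
| $1-At_i^2t_{i-1}$, with $\chi_i$ odd | $bs\,t_it_{i-1}$ | $at_i$ |

No denominator factor is used twice. The second row also covers the second summand of $O_1$.

It remains to treat the subtraction in $E_2$. By (8), the series
$$\frac{1-At^3}{\Delta(t)\prod_x(1-xt)}$$
dominates $1/\Delta(t)$ coefficientwise. Its product with $(1+st^2)(1+At^2)$ therefore dominates $At^2/\Delta(t)$. So $E_2$ has nonnegative coefficients. ∎

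*Proof of Theorem 2.* (i) Set $e=0$ in Theorem 1. Then $A=s=0$ and $J=1$, and $O_1(u,v)$ does not depend on $v$. The weight of a string therefore factors over its chains. The series $O_1,E_2,O,E$ become the four stated series.

(ii) Sufficiency follows from (i) by setting parameters equal to zero.

For necessity, let $\sum_k f_kq^k$ be the generating function of a chain weight. The Rogers–Ramanujan partitions of $2$, $3$, $5$ and $7$ are
$$2;\qquad 3;\qquad 5,\ 4+1;\qquad 7,\ 6+1,\ 5+2 .$$
The partitions $7$ and $5$ have equal weights, and so do $6+1$ and $4+1$. The partition $5+2$ has weight $f_2f_3$. Hence
$$f_7=f_5+f_2f_3. \tag{9}$$

If the product in (ii) satisfies (9), it still does so after some variables are set to zero. It is thus enough to rule out two cases.

* For $(m,n)=(3,0)$, the monomial $a_1^2a_2^2a_3$ occurs in $f_2f_3$, but not in $f_5$ or $f_7$.
* For $(m,n)=(1,3)$, the monomial $a_1c_1c_2c_3$ occurs in $f_7$, but not in $f_5$ or $f_2f_3$.

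Both contradict (9). ∎

In particular, the product in Theorem 1 has no chain weight.

## 5. Proof of Theorem 4

Letting a quaternary part occupy two steps of the staircase is suggested by the exponent in [1, (1.2)]. Compare Konan's replacement of quaternary parts by pairs of secondary parts [8].

**Tokens.** For a coloured sequence put
$$h_i=\frac{n_i}{w_i}-(w_1+\dots+w_{i-1})-\frac{w_i+1}2 .$$
Then $w_ih_i\in\mathbb Z$ and $h_{i+1}-h_i=\delta_i$. With $N=\sum_iw_i$, we have
$$\sum_in_i=\frac{N(N+1)}2+\sum_iw_ih_i. \tag{10}$$

A *token* is a pair $(h,\kappa)$, where $\kappa$ is a colour of width $w$ and $h\in\frac1w\mathbb Z_{\ge0}$. We call $h$ its level and give the token the weight $\kappa t^wq^{wh}$. Order tokens first by level and then by colour.

Condition (G3) implies $h_1\ge0$. Sequences satisfying (G1) and $h_1\ge0$ correspond bijectively to finite multisets of tokens with no repeated secondary or quinary token.

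Condition (G2) says that, for each integer $h\ge0$, none of the pairs
$$\{(h,Q_b),(h,b)\},\qquad\{(h,e),(h+\tfrac12,Q_e)\},\qquad\{(h+\tfrac12,Q_a),(h+1,a)\} \tag{11}$$
lies in the multiset. These pairs are mutually disjoint. Their weights are $At^3q^{3h}$, $At^3q^{3h+1}$ and $At^3q^{3h+2}$. By (8), excluding a pair of weight $f$ multiplies the generating function by $1-f$.

Condition (G3) says three things:

* the least token is not a non-primary token of level 0;
* the least token is not $(\frac12,A)$;
* the sorted list does not begin with $(0,a),(0,A)$.

By (10) and Theorem 3, it suffices to show that the multisets satisfying these conditions have generating function $G$.

**Level 0.** We classify the allowed multisets of level-0 tokens by their least colour.

Suppose the least colour is $a$. The tokens $(0,a)$ and $(0,A)$ contribute
$$\frac{at+(at)^2At^2}{1-at}=\frac{at(1+aAt^3)}{1-at}.$$
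The colours above $A$ are restricted only by the pair $\{(0,Q_b),(0,b)\}$, which gives the factor $1-At^3$. The total is $Z_1$.

Least colour $b$ gives $Z_2$. Least colour $c$, $d$ or $e$, together with the empty multiset, gives
$$\frac{ct(1+det)}{(1-ct)(1-dt)(1-et)}+\frac1{(1-dt)(1-et)}=Z_3.$$

So level 0 has generating function $Z$. Adding one copy of the largest token $(0,e)$ is a bijection from the allowed level-0 multisets onto those containing $(0,e)$. The latter thus have generating function $etZ$.

**Positive levels.** First omit the token $(\frac12,A)$. The pairs (11) that lie entirely in positive levels have weights $At^3q^k$, one for each $k\ge2$. The multisets of the remaining positive-level tokens therefore have generating function $K$. Those containing $(\frac12,Q_e)$ have generating function $Q_eqt^2K$.

The only pair in (11) that joins level 0 to a positive level is $\{(0,e),(\frac12,Q_e)\}$. Hence the allowed multisets without $(\frac12,A)$ have generating function
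$$ZK-(etZ)(Q_eqt^2K)=(1-Aqt^3)ZK.$$

Finally, $(\frac12,A)$ has weight $Aqt^2$ and is the least token of positive level. It may be added exactly when level 0 is nonempty. The full generating function is therefore
$$(1+Aqt^2)(1-Aqt^3)ZK-Aqt^2K=G,$$
as required.

**Finiteness of the patterns.** No token lies strictly between the members of the first pair in (11). Only $(h+\frac12,A)$ lies between those of the second. Only the four tokens of level $h+1$ and colours $ab,ac,ad,ae$ lie between those of the third.

None of these intermediate tokens can be repeated. So (G2) forbids $1+2+16=19$ patterns, each on at most six consecutive parts. ∎
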